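\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amsthm,amssymb,microtype}
\usepackage[a4paper]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\W}{\mathcal W}
\newcommand{\Hh}{\mathcal H}
\newcommand{\A}{\mathcal A}
\newcommand{\K}{\mathcal K}
\newcommand{\Oo}{\mathcal O}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\MM}{\mathbb M}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\lf}{\mathfrak l}
\newcommand{\z}{\mathfrak z}
\newcommand{\slf}{\mathfrak{sl}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\Weyl}{\mathfrak W}
\newcommand{\ee}{\mathbf e}
\newcommand{\one}{\mathbf 1}
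\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\diag}{diag}

\title[Whittaker modules for principal $W$-algebras]{Whittaker modules of arbitrary order\\ for principal $W$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine when a universal generalized Whittaker module for the principal $W$-algebra $\W^k(\g)$ is irreducible. The criterion holds for every simple Lie algebra $\g$, every noncritical level, every positive rational order and all values of the Whittaker parameters. It says that the inverse of an explicit matrix of size $\operatorname{rank}\g$ has at most a simple pole. For $\slf_N$ and integral order, this means that the spectral curve is smooth over the origin. We also give ordered bases and a submodule correspondence with twisted modules for the $W$-algebra of a Levi subalgebra. The results complete those of Adamovi\'c and Yu for $\slf_3$ and extend them to all simple Lie algebras. In particular, Gaiotto modules are always irreducible.
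\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The irreducible induced Whittaker modules for the Virasoro algebra were determined in \cite[Theorem~7]{LGZ11}; see also \cite{FJK12}. For $W$-algebras of higher rank, Whittaker vectors occur in gauge theory and topological recursion, usually as elements of completed Verma modules \cite{KMST13,MRZ14,BFN16,BBCC24}. Free field realizations of irregular Virasoro and affine modules are discussed in \cite{S26,Za25}.

Adamovi\'c and Yu \cite{AY26} began the structure theory of these modules for $\W^k(\slf_3)$. Their universal generalized Whittaker module of order $p\in\ZZ_{\ge1}$ depends on the eigenvalues $\ell_p,\dots,\ell_{2p}$ and $\gamma_{2p},\dots,\gamma_{3p}$ of modes of the two generators. Assuming $(\ell_{2p},\gamma_{3p})\ne(0,0)$, they prove that it is irreducible exactly when
\begin{equation}\label{eq:AY}
\Bigl(\ell_{2p}^3-\tfrac{27}4\gamma_{3p}^2,\ 2\ell_{2p}\gamma_{3p-1}-3\gamma_{3p}\ell_{2p-1}\Bigr)\ne(0,0).
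\end{equation}
They also prove that the ordinary Whittaker module of type $(\chi_1,\chi_2)$ is irreducible for $\chi_1\neq0$. The Gaiotto case $\chi_1=0\neq\chi_2$ is left open there. In this paper we remove both assumptions on the parameters, replace $\slf_3$ by any simple Lie algebra, and allow the order to be rational.

Let $\g$ be simple of rank $r$, with Cartan subalgebra $\h$, and let $k\ne-h^\vee$. Choose quasi-primary free generators $W^i(z)=\sum_nW^i_nz^{-n-d_i}$, $1\le i\le r$, of $\W^k(\g)$, and put $e_i=d_i-1$. The terms without derivatives in their Miura images are basic Weyl group invariants $P_1,\dots,P_r$ on $\h$. For a rational number $s>0$, a \emph{generalized Whittaker vector of order $s$ and type $\gamma$} is a vector $w\ne0$ with
\[
W^i_nw=\gamma^i_nw\quad(e_is\le n\le d_is),\qquad W^i_nw=0\quad(n>d_is).
\]
For $\slf_3$, integral $s$ gives the generalized Whittaker vectors of \cite{AY26}, and $s=\frac12$ gives the ordinary ones. For any $\g$ with Coxeter number $h$, the order $s=1/h$ gives the Gaiotto vectors.

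Write the scalar products of the gradients as polynomials in the invariants, $(\nabla P_i,\nabla P_j)=g_{ij}(P_1,\dots,P_r)$, and set
\[
x_i=\sum_{e_is\le n\le d_is}\gamma^i_nz^{-n},\qquad
G(z)=\Bigl(z^{\lceil e_is\rceil+\lceil e_js\rceil}\,g_{ij}(x_1,\dots,x_r)\Bigr)_{1\le i,j\le r}.
\]
The entries of $G(z)$ are polynomials in $z$.

\begin{theorem}[cf.~Theorems~\ref{thm:basis} and~\ref{thm:criterion}]\label{intro:main}
For every rational $s>0$ and every type $\gamma$, the universal generalized Whittaker $\W^k(\g)$-module $\MM(s,\gamma)$ exists, and the ordered monomials in the modes $W^i_n$, $n<e_is$, applied to $w$ form a basis. The module is irreducible if and only if
\[
\ord_{z=0}\det G(z)=\dim\ker G(0),
\]
that is, if and only if $G(z)^{-1}$ exists and has at most a simple pole at $z=0$.
\end{theorem}

The criterion does not involve the level. Table~\ref{tab} lists its principal special cases. The proof rests on the following factorization. Let $b\in\h$ be a solution of $P_i(b)=\gamma^i_{d_is}$, where the right side is zero if $d_is\notin\ZZ$.

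\begin{theorem}[cf.~Theorem~\ref{thm:levi}]\label{intro:levi}
Let $\lf$ be the centralizer of $b$ in $\g$. Then $\MM(s,\gamma)$ can be realized on a tensor product $\MM'\otimes H$. Here $\MM'$ is a twisted universal generalized Whittaker module for the principal $W$-algebra of $[\lf,\lf]$, and $H$ is an irreducible twisted module for the Heisenberg vertex algebra of the center of $\lf$. The $\W^k(\g)$-submodules are the spaces $M'\otimes H$, where $M'$ is a submodule of $\MM'$.
\end{theorem}

In type $A$, one can also prescribe arbitrary eigenvalues for the first modes of the Miura generators $U^1,\dots,U^N$ of $\W^k(\gl_N)$.

\begin{theorem}[cf.~Theorem~\ref{thm:typeA}]\label{intro:typeA}
Let $0\ne\chi\in\CC^N$, and let $q$ be the least index with $\chi_q\ne0$. The universal module for the conditions $U^1_0w=0$ and $U^d_nw=\chi_d\delta_{n,1}w$, $n\ge1$, has the same lattice of submodules as the Verma module for the principal $W$-algebra of $\gl_{N-q}$ with highest weight $(\chi_{q+1}/\chi_q,\dots,\chi_N/\chi_q)$.
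\end{theorem}

Consequently these modules are irreducible for $q\ge N-1$. For $\slf_N$ with $N\geq4$, however, a nonzero eigenvalue of $L_1$ no longer implies irreducibility.

The model for Theorem~\ref{intro:levi} is \cite[Theorem~6.1]{AY26}, where the Virasoro and Heisenberg modes are recovered from those of $\W^k(\slf_3)$ by successive approximation. We carry out this approximation inside a completed vertex algebra, using the Levi embeddings of \cite{BFN16,G20}. Fractional orders cause an additional difficulty. Twisted Heisenberg modules restrict to untwisted $W$-modules when the Miura image is invariant under the Weyl group, as in \cite{BM13}, but this invariance fails at a general level. We restore the required equivariance after completion. The criterion then follows by an induction resembling the formal reduction of meromorphic connections \cite{BV83}. This induction passes through fractional orders and twisted modules even when $s$ is an integer, so we work in that generality throughout.

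\subsection*{Notation}
\begin{itemize}
\item $\ee(c)=\exp(2\pi\sqrt{-1}\,c)$.
\item $\mathbb P=\bigcup_m\CC((z^{1/m}))$: the field of Puiseux series. Its valuation is $\ord$, and $\theta$ is its automorphism $z^c\mapsto\ee(c)z^c$.
\item $\Weyl$: the Weyl group. The centralizer of $b\in\h$ is $\g^b$.
\item $\Hh(\h)$: the Heisenberg vertex algebra with $[\alpha_\lambda\beta]=(\alpha,\beta)\lambda$ for $\alpha,\beta\in\h$.
\end{itemize}
All modules are weak modules.

\begin{table}[htbp]
\centering\small
\caption{Special cases of Theorem~\ref{intro:main}.}\label{tab}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{llll}
\hline
$\g$&Order&Type&Irreducible\\
\hline
any&any&$b$ regular&always\\
any&$1/h$&nonzero (Gaiotto)&always\\
$\slf_N$&$p\in\ZZ_{\geq1}$&any&iff the spectral curve is smooth over $z=0$\\
$\slf_3$&$p\in\ZZ_{\geq1}$&$\ell_{2p}=\gamma_{3p}=0$&iff $\gamma_{3p-1}\ne0$\\
$\slf_3$&$1/2$&$(\chi_1,\chi_2)$&iff $(\chi_1,\chi_2)\ne(0,0)$\\
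\hline
\end{tabular}
\end{table}

Sections~2 and~3 collect the facts we need about free field realizations and twisted modules. Section~4 contains the definitions, and Section~5 constructs the universal modules. The factorization is proved in Section~6, the criterion in Section~7, and Theorem~\ref{intro:typeA} in Section~8.

\section{Free field realizations of principal $W$-algebras}

\subsection{The embeddings $\W(\g)\subseteq\W(\lf)\subseteq\Hh(\h)$}

From now on $\g$ is reductive, with center $\z$, Cartan subalgebra $\h$ of dimension $r$, and a fixed set of simple roots. We fix a nondegenerate invariant symmetric form $(\ ,\ )$ and identify $\h$ with $\h^*$. Let $\W=\W(\g)$ be the universal principal $W$-algebra whose level is $(\ ,\ )$ minus half the Killing form. Thus $\W^k(\g)$ corresponds to $k+h^\vee$ times the normalized form. Levi subalgebras carry the restricted form.

Let $F_d\Hh(\h)$ be spanned by the monomials with at most $d$ factors, and give subalgebras the induced filtration. Wick's theorem gives
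\begin{equation}\label{eq:F}
(F_d)_{(n)}F_{d'}\subseteq F_{d+d'}\quad(n\in\ZZ),\qquad
(F_d)_{(n)}F_{d'}\subseteq F_{d+d'-2}\quad(n\ge0).
\end{equation}
The algebra $\gr\Hh(\h)$ consists of the differential polynomials on $\h$. The class of $v\in F_d$ in $F_d/F_{d-1}$ is called its symbol. We use the following known facts.

\begin{enumerate}
\item[(M1)] The Miura map identifies $\W$ with a graded subalgebra of $\Hh(\h)$, and $\gr\W$ is the polynomial algebra in the $\partial^lP_i$, $l\ge0$, where $P_1,\dots,P_r$ are basic invariants of $\Weyl$. Moreover $\W=\W([\g,\g])\otimes\Hh(\z)$. See \cite[Chapter~15]{FB04} and \cite[Section~5]{A17}.
\item[(M2)] The conformal vector is $\omega_\g=\frac12\sum_j{:}\alpha_j\alpha_j{:}+\partial(\rho^\vee-\rho)$, where $(\alpha_j)$ is an orthonormal basis of $\h$.
\item[(M3)] For a standard Levi subalgebra $\lf$, one has $\W(\g)\subseteq\W(\lf)$ inside $\Hh(\h)$; see \cite[Theorem~B.7.1]{BFN16} and \cite[Theorem~A]{G20}. By (M2), $\omega_\g=\omega_\lf+\partial\eta$ with $\eta$ in the center of $\lf$.
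\end{enumerate}

\subsection{Generators}\label{sec:generators}

Let $\sigma$ be an isometry of $\h$ of finite order which permutes the simple roots. It extends to a pinned automorphism of $\g$ preserving the form. The reduction and the Miura map are equivariant for such automorphisms, so the action of $\sigma$ on $\Hh(\h)$ preserves $\W$. It fixes $\omega_\g$, and it acts on polynomials by $P\mapsto P\circ\sigma^{-1}$. Theorem~\ref{intro:main} concerns $\sigma=1$.

We choose homogeneous basic invariants $P_i$ of degree $d_i=e_i+1$, and elements $W^i\in\W$ of conformal weight $d_i$ with symbol $P_i$, such that
\[
\sigma W^i=\ee(c_i)W^i,\qquad c_i\in\mathbb Q .
\]
We call these generators \emph{normalized} if each of them either lies in $\z$ or is a quasi-primary element of $\W([\g,\g])$. Normalized generators exist. Indeed, for semisimple $\g$ the weight one space is zero, so the weight $d$ space is the sum of the kernel of $L_1$ and the image of $\partial$. The latter lies in $F_{d-1}$, and both summands are stable under $\sigma$.

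\subsection{Zhu's products}

By \cite[Theorem~4.2.1]{Zh96}, the formula
\[
Y[u,t]=Y(e^{tL_0}u,e^t-1)=\sum_{n\in\ZZ}u[n]t^{-n-1}
\]
defines a second vertex algebra structure on $\Hh(\h)$, and hence on each graded subalgebra. Its translation operator is $T=\partial+L_0$. With this structure $\Hh(\h)$ is again the Heisenberg vertex algebra generated by $\h$. For homogeneous $u$, the operator $u[n]-u_{(n)}$ is a combination of the $u_{(j)}$ with $j>n$. Thus \eqref{eq:F} also holds for the new products, and
\begin{equation}\label{eq:two}
u[-1]v\equiv u_{(-1)}v\pmod{F_{d+d'-2}}\qquad(u\in F_d,\ v\in F_{d'}).
\end{equation}
The elements $T^lP_i$ are polynomial generators of $\gr\W$, since they are related to the $\partial^lP_i$ by a unitriangular matrix.

\section{Twisted modules}

Let $m$ be a positive integer with $\sigma^m=1$. For $v\in\W$ of conformal weight $\Delta$, we write its field on a module as $\sum_nv_nz^{-n-\Delta}$, and we extend $v\mapsto v_n$ linearly. A $\sigma$-twisted $\W$-module is then a space with operators $v_n$, $n\in\frac1m\ZZ$, having the following properties. Each vector is killed by $v_n$ for large $n$, and $\one_n=\delta_{n,0}$. If $\sigma u=\ee(q)u$, then $u_n=0$ for $n\notin q+\ZZ$, and
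\begin{multline}\label{eq:B}
\Bigl(\Res_t e^{qt}(e^t-1)^lY[u,t]v\Bigr)_{q+n+l}\\
=\sum_{j\ge0}(-1)^j\binom lj\bigl(u_{q+l-j}v_{n+j}-(-1)^lv_{n+l-j}u_{q+j}\bigr)
\end{multline}
for all $v$, $n$ and all $l\in\ZZ$. This is the usual twisted Borcherds identity: substitute $y=e^t-1$ in $\Res_y(1+y)^{q+\Delta-1}y^lY(u,y)v$, where $\Delta$ is the weight of $u$. For $l=0$ it reads
\begin{equation}\label{eq:comm}
[u_q,v_n]=\sum_{j\ge0}\frac{q^j}{j!}(u[j]v)_{q+n}.
\end{equation}

Put $\eps=z^{1/m}$, $\Oo=\CC[\eps]$ and $\K=\CC[\eps^{\pm1}]$. We view $\K$ as a commutative vertex algebra with derivation $z\partial_z$, and we always equip $\K\otimes\W$ with Zhu's products. Thus $Y[z^cu,t]=z^ce^{ct}Y[u,t]$, and all the operators $u[n]$ are $\K$-linear. Let $\hat\sigma=\theta^{-1}\otimes\sigma$. On a $\sigma$-twisted module define
\[
(z^cv)_n=v_{n+c}.
\]
The axioms above then hold for $\K\otimes\W$ and $\hat\sigma$. Indeed, \eqref{eq:B} for $z^cu,z^{c'}v$ and $(q,n)$ is \eqref{eq:B} for $u,v$ and $(q+c,n+c')$.

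\section{Generalized Whittaker modules of rational order}

Fix a rational number $s>0$, and enlarge $m$ so that $ms\in\ZZ$. Let $n_i$ be the least element of $c_i+\ZZ$ with $n_i\ge e_is$. In this section and the next, the generators need not be normalized.

\begin{definition}
A \emph{type} of order $s$ is a family of scalars $\gamma=(\gamma^i_n)$, $n\in c_i+\ZZ$, which vanish unless $e_is\le n\le d_is$. A nonzero vector $w$ of a $\sigma$-twisted module $M$ is a \emph{generalized Whittaker vector} of order $s$ and type $\gamma$ if
\begin{equation}\label{eq:whit}
W^i_nw=\gamma^i_nw\qquad(n\ge n_i,\ 1\le i\le r).
\end{equation}
If $w$ generates $M$, we call $(M,w)$ a \emph{generalized Whittaker module}. It is \emph{universal} if every solution of \eqref{eq:whit} in a $\sigma$-twisted module is the image of $w$ under a homomorphism. The universal module is denoted by $\MM(s,\gamma)$ or $\MM_\g(s,\gamma)$.
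\end{definition}

Put $x_i=\sum_n\gamma^i_nz^{-n}$. A \emph{lift} of $\gamma$ is an element $a\in\h\otimes\mathbb P$ such that
\[
P_i(a)\in x_i+z^{1-n_i}\CC[[z]]\qquad(1\le i\le r).
\]
Since $\mathbb P$ is algebraically closed, there is a lift with $P_i(a)=x_i$. Since $\CC[\h]$ is integral over $\CC[\h]^\Weyl$, every lift has the form
\[
a=bz^{-s}+\text{terms of higher order},\qquad P_i(b)=\gamma^i_{d_is},
\]
where $\gamma^i_{d_is}=0$ if $d_is\notin c_i+\ZZ$. We call $b$ the \emph{leading term}; the type determines it up to $\Weyl$. From $P_i(\theta a)=\ee(-c_i)P_i(a)=P_i(\sigma a)$ we get
\begin{equation}\label{eq:monodromy}
\theta a=ga\quad\text{for some }g\in\Weyl\sigma,\qquad\text{and hence}\qquad gb=\ee(-s)b.
\end{equation}
Conversely, any $a$ with $\ord a\ge-s$ and $\theta a\in\Weyl\sigma a$ is a lift of a unique type of order $s$. The eigenvalue in \eqref{eq:whit} is the coefficient of $z^{-n}$ in $P_i(a)$.

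Let $Q$ be a homogeneous invariant of degree $d$ with $\sigma Q=\ee(c)Q$. Then
\begin{equation}\label{eq:Q}
Q(a)\in z^{-c}\CC((z)),\qquad Q(a)=Q(b)z^{-ds}+\text{terms of higher order}.
\end{equation}
Applying this to $Q_{ij}=(\nabla P_i,\nabla P_j)$, we see that the matrix
\[
G_a=\bigl(z^{n_i+n_j}Q_{ij}(a)\bigr)_{1\le i,j\le r}
\]
has entries in $\CC[[z]]$. For $\sigma=1$ and $P_i(a)=x_i$, it is the matrix $G(z)$ of the introduction.

\section{Universal modules and their ordered bases}

\subsection{An integral form of $\K\otimes\W$}

Fix a type $\gamma$ with leading term $b$, and put
\[
X^i=z^{e_is}(W^i-x_i)\in\K\otimes\W,\qquad \xi_i=z^{d_is}x_i\in\Oo .
\]
Then $\xi_i(0)=P_i(b)$ and $\hat\sigma X^i=\ee(c_i-e_is)X^i$. Condition \eqref{eq:whit} becomes
\[
X^i_nw=0\qquad(n\ge0).
\]
Let $\A_d$ be the $\Oo$-span of the vectors $X^{i_1}[l_1]\cdots X^{i_j}[l_j]\one$ with $d_{i_1}+\dots+d_{i_j}\le d$, and let $\A=\bigcup_d\A_d$. The iterate formula gives $\A_d[n]\A_{d'}\subseteq\A_{d+d'}$. Thus $\A$ is a $\hat\sigma$-stable vertex subalgebra, and the $\eps^l\A$ are ideals of it.

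Let $\ev:\gr\Hh(\h)\to\CC$ be the algebra homomorphism $T^l\alpha\mapsto(-s)^l(\alpha,b)$, $\alpha\in\h$. For a homogeneous polynomial $Q$ of degree $d$ on $\h$, it satisfies $\ev(T^lQ)=(-ds)^lQ(b)$.

\begin{lemma}\label{lem:lattice}
\begin{enumerate}
\item[(i)] If $v\in F_d\W$ has symbol $\bar v$, then $z^{ds}v\in\Oo+z^s\A_d$ and $z^{ds}v\equiv\ev(\bar v)$ modulo $\eps\A_d$. In particular, $\A[\eps^{-1}]=\K\otimes\W$.
\item[(ii)] For $n\ge0$, we have $X^i[n]X^j\in\delta_{n,1}Q_{ij}(b)+\eps\A_{d_i+d_j-2}$.
\item[(iii)] The ordered monomials in the $X^i[-l-1]$, $l\ge0$, applied to $\one$ form an $\Oo$-basis of $\A$.
\end{enumerate}
Consequently, $\A/\eps\A$ is the Heisenberg vertex algebra freely generated by the $X^i$, with the possibly degenerate form $(Q_{ij}(b))$.
\end{lemma}

\begin{proof}
(i) The definition of $X^i$ gives
\begin{equation}\label{eq:expand}
z^{d_is}Y[W^i,t]=e^{-d_ist}\xi_i(ze^t)+z^se^{-e_ist}Y[X^i,t].
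\end{equation}
The coefficient of $t^l$ in the first summand lies in $\Oo$ and has constant term $\ev(T^lP_i/l!)$. The coefficients of the second summand map $\A_{d'}$ into $z^s\A_{d'+d_i}$. This proves (i) for monomials in the $W^i[-l-1]$ whose weights $d_i$ add up to $d$. Monomials with a smaller sum acquire an extra factor $z^s$. These two kinds of monomials span $F_d\W$.

(ii) Write $[u_\lambda v]=\Res_te^{\lambda t}Y[u,t]v$. Then
\[
[X^i{}_\lambda X^j]=z^{(e_i+e_j)s}\,[W^i{}_{\lambda+e_is}W^j].
\]
The bracket on the right has coefficients in $F_{e_i+e_j}\W$. Its symbol is the sum of the single Wick contractions, namely $(\nabla P_j,(\lambda+e_is+T)\nabla P_i)$. The map $\ev$ sends this to $\lambda Q_{ij}(b)$. Now apply (i).

(iii) By (ii), a commutator $[X^i[n],X^j[n']]$ maps $\A_d$ into $\A_{d+d_i+d_j-2}$. Induction on $d$ shows that the ordered monomials span. On $\K\otimes\gr\W$, the operator $X^i[-l-1]$ induces multiplication by $z^{e_is}(T+e_is)^lP_i/l!$. These elements are algebraically independent over $\K$, so the monomials are linearly independent.
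\end{proof}

\subsection{Ordered bases}

On a $\sigma$-twisted module, we call the operators $X^i_n$, $n\in c_i-e_is+\ZZ$, \emph{letters}. This letter has \emph{weight} $d_i$ and \emph{index} $n$. A \emph{word} is a product of letters; its weight and index are the sums of those of its letters. The last letter of a word is the rightmost one.

\begin{lemma}\label{lem:words}
Let $y$ be a vector of a $\sigma$-twisted module.
\begin{enumerate}
\item[(i)] For $u\in\eps^l\A_d$, the vector $u_ny$ is a linear combination of vectors $Ry$, where $R$ is a word of weight at most $d$ and index at least $n+l/m$.
\item[(ii)] The vector $[X^i_n,X^j_{n'}]y$ is a linear combination of vectors $Ry$, where $R$ has weight at most $d_i+d_j-2$ and index at least $n+n'$. If $n,n'\ge0$, these words can be taken of positive index.
\item[(iii)] If $R$ has positive index, then $Ry$ is a linear combination of vectors $R'y$, where $R'$ has weight at most that of $R$ and ends in a letter of positive index.
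\end{enumerate}
\end{lemma}

\begin{proof}
(i) Use induction on $d$. Since $(\eps u)_n=u_{n+1/m}$ and the case $u=\one$ is clear, we may take $l=0$ and $u=X^i[j]u'$ with $u'\in\A_{d-d_i}$. The residue of $e^{qt}(e^t-1)^jY[X^i,t]u'$ is $u$ plus a combination of the $X^i[j']u'$ with $j'>j$, and these vanish for large $j'$. By \eqref{eq:B} and descending induction on $j$, the vector $u_ny$ is a finite combination of vectors $X^i_qu'_{n-q}y$ and $u'_{n-q}X^i_qy$. Apply the induction hypothesis to $u'$.

(ii) By \eqref{eq:comm} and Lemma~\ref{lem:lattice}(ii), the commutator equals $nQ_{ij}(b)\delta_{n+n',0}+u_{n+n'}$ with $u\in\eps\A_{d_i+d_j-2}$. Use (i).

(iii) Move a letter of positive index to the end. By (ii), each step creates words of smaller weight and positive index, to which induction applies.
\end{proof}

\begin{proposition}\label{prop:filtration}
Let $(M,w)$ be a generalized Whittaker module of type $\gamma$. Then $M$ is spanned by the vectors $Rw$, where $R$ is an ordered monomial in the letters of negative index, for any fixed total order. Let $B_N$ be the span of those for which $R$ has index at least $-N$. Then $B_N=0$ for $N<0$, $B_0=\CC w$, and
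\begin{equation}\label{eq:bound}
u_nB_N\subseteq B_{N-n-l/m}\qquad(u\in\eps^l\A).
\end{equation}
Moreover, every $v\in F_d\W$ satisfies
\begin{equation}\label{eq:intrinsic}
v_nw\in\CC w\quad(n\ge(d-1)s),\qquad v_{ds}w=\ev(\bar v)w,\qquad v_nw=0\quad(n>ds).
\end{equation}
\end{proposition}

\begin{proof}
Sort a word so that its letters of nonnegative index come last. By Lemma~\ref{lem:words}(ii) and induction on the weight, its value on $w$ is a combination of ordered monomials in negative letters, of at least the same index, applied to $w$. Together with Lemma~\ref{lem:words}(i), this gives the spanning assertion and \eqref{eq:bound}. Then \eqref{eq:intrinsic} follows from Lemma~\ref{lem:lattice}(i).
\end{proof}

By \eqref{eq:intrinsic}, neither the notion of a generalized Whittaker vector of order $s$ nor its leading term depends on the choice of generators.

\begin{theorem}\label{thm:basis}
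The universal module $\MM(s,\gamma)$ exists for every $s$ and $\gamma$. For any total order on the modes $W^i_n$ with $n<n_i$, the ordered monomials in these modes applied to $w$ form a basis.
\end{theorem}

\begin{proof}
The modes in the statement are the letters of negative index. We obtain $\MM(s,\gamma)$ as a quotient of a larger module, similar to the generalized vacuum modules of \cite{R16}.

Choose an integer $p\ge s$. Let $\mathbb F$ be the $\sigma$-twisted $\Hh(\h)$-module induced from a vector $v$ with $\alpha_nv=0$ for $\alpha\in\h$ and $n>p$. The operator $W^i_n$ is a locally finite sum of normally ordered products of at most $d_i$ Heisenberg modes with index sum $n$. Hence $X^i_nv=0$ when $n+e_is>d_ip$. Call these letters \emph{large}; they have positive index.

For the PBW filtration, $\gr\mathbb F$ is the polynomial ring in the modes $\alpha_n$, $n\le p$, with $\alpha$ running over a basis of eigenvectors of $\sigma$. Define $\mathbf a(z)$ by $(\alpha,\mathbf a(z))=\sum_{n\le p}\alpha_nz^{-n}$. Then $W^i_n$ induces multiplication by the coefficient of $z^{-n}$ in $P_i(\mathbf a(z))$. For $n\le d_ip$, the differential of this coefficient at the point $\mathbf a(z)=\rho^\vee z^{-p}$ is the coordinate $(\beta_i)_{n-e_ip}$, where $\beta_i=\nabla P_i(\rho^\vee)$. Since $\rho^\vee$ is regular and fixed by $\sigma$, the $\beta_i$ form a basis of $\h$ with $\sigma\beta_i=\ee(c_i)\beta_i$. So these coefficients are algebraically independent.

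Order the letters so that the negative ones come first, in the given order, and the large ones come last. The ordered monomials without large letters, applied to $v$, are linearly independent by the preceding paragraph. By Lemma~\ref{lem:words} they span the $\W$-submodule $V$ generated by $v$. Let $V'$ be spanned by those basis vectors whose last letter has nonnegative index.

We claim that $Rv\in V'$ for every word $R$ whose last letter has nonnegative index. Use induction on the weight, and sort $R$ by interchanging adjacent letters that are in the wrong order. The last letter has nonnegative index at every stage, so the sorted word sends $v$ into $V'$. An interchange away from the last position creates words of smaller weight with the same last letter. An interchange at the last position involves two letters of nonnegative index. By Lemma~\ref{lem:words}(ii) and (iii), it creates words of smaller weight ending in a letter of positive index. This proves the claim.

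Thus $V'$ is a submodule, and $M=V/V'$, with the image $w$ of $v$, is a generalized Whittaker module of type $\gamma$ with the stated basis. Universality follows by the argument of \cite[Proposition~7.4]{AY26}. If $w'\in M'$ satisfies \eqref{eq:whit}, the submodule of $M\oplus M'$ generated by $(w,w')$ is spanned by ordered monomials, by Proposition~\ref{prop:filtration}. It therefore projects isomorphically onto $M$, and so it is the graph of the required homomorphism.
\end{proof}

\begin{corollary}\label{cor:center}
For normalized generators, split $\gamma$ into its parts $\gamma^{\mathrm{ss}}$ and $\gamma^\z$ for $[\g,\g]$ and $\z$. Then
\[
\MM_\g(s,\gamma)\cong\MM_{[\g,\g]}(s,\gamma^{\mathrm{ss}})\otimes H,\qquad H=\MM_\z(s,\gamma^\z).
\]
The submodules are the spaces $M'\otimes H$, with $M'$ a submodule of the first factor.
\end{corollary}

\begin{proof}
The natural map matches the ordered bases. The space $H$ is a polynomial ring on which the letters of $\z$ span the multiplications by the variables and the partial derivatives. Differentiating an element of a submodule isolates its coefficients one at a time, starting with those of highest degree. This gives the last assertion.
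\end{proof}

\section{Tensor product constructions}

In Sections~6 and~7 all generators are normalized. Let $a$ be a lift of $\gamma$, with $b$ and $g$ as in \eqref{eq:monodromy}. Let $\lf$ be a standard Levi subalgebra such that
\begin{equation}\label{eq:levi}
\g^b\subseteq\lf\qquad\text{and}\qquad g\text{ permutes the roots of }\lf .
\end{equation}
After replacing $a$ by a $\Weyl$-conjugate, we can always take $\lf=\g^b$, by \eqref{eq:monodromy}.

Write $g=g_1\sigma'$, where $g_1$ lies in the Weyl group of $\lf$ and $\sigma'\in\Weyl\sigma$ permutes the simple roots of $\lf$. Enlarge $m$ so that $\sigma'^m=1$. Then $a$ is also a lift of a type $\gamma'$ of order $s$ for $(\lf,\sigma')$. All objects attached to these data carry a prime; in particular $\W'=\W(\lf)$.

Write $P_i=\phi_i(P'_1,\dots,P'_r)$, and put
\[
\phi_{ij}=(\partial_j\phi_i)(P'_1,\dots,P'_r),\qquad J=(\phi_{ij}(b)).
\]
The Jacobian of a system of basic invariants is a nonzero multiple of the product of the positive roots. Hence $\det(\phi_{ij})$ is a nonzero multiple of the product of the positive roots that are not roots of $\lf$. By \eqref{eq:levi}, $J$ is invertible. The polynomial $\phi_{ij}$ is homogeneous of degree $e_i-e'_j$, and $\sigma'\phi_{ij}=\ee(c_i-c'_j)\phi_{ij}$. Thus \eqref{eq:Q} for $\lf$ gives
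\begin{equation}\label{eq:phi}
\phi_{ij}(a)\in z^{c'_j-c_i}\CC((z)),\qquad
\ord\bigl(z^{(e_i-e'_j)s}\phi_{ij}(a)-J_{ij}\bigr)>0.
\end{equation}

\subsection{An isomorphism of completions}

Let $\hat\A=\varprojlim\A/\eps^N\A$. The products $u[n]v$ extend continuously to $\hat\A[\eps^{-1}]$. With $\eta$ as in (M3), let $\tau$ be the automorphism of $\W'$, for Zhu's products, which fixes $\W([\lf,\lf])$ and satisfies
\[
\tau\alpha=\alpha+(s+1)(\eta,\alpha)\one\qquad(\alpha\text{ in the center of }\lf).
\]
Let $\iota:\K\otimes\W\to\K\otimes\W'$ be the $\K$-linear extension of $\tau|_\W$.

\begin{proposition}\label{prop:iso}
There is a $\CC[[\eps]]$-linear isomorphism $\Phi:\hat\A\to\hat\A'$ preserving the vacuum and all products, such that
\[
\Phi\hat\sigma=\hat\sigma'\Phi,\qquad \Phi(X^i)\equiv\sum_jJ_{ij}X'^j\pmod{\eps\hat\A'}.
\]
If $\sigma=\sigma'=1$, one may take $\Phi=\iota$.
\end{proposition}

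\begin{proof}
\emph{Step 1: the first correction term.} Since $W^i$ has conformal weight $d_i$, there are polynomials $\psi_{ij}$ with
\[
W^i\equiv{:}\phi_i(W'){:}+\sum_j{:}\psi_{ij}(W')\,\partial W'^j{:}\pmod{F_{d_i-2}\W'},
\]
where the products are nested from the right. By (M3), $L_1=L'_1-2\eta_1$. The operator $\eta_1$ lowers the filtration by one, and $\eta_1W^i$ has symbol $\partial_\eta P_i$. The operator $L'_1$ preserves the filtration and satisfies
\[
[L'_1,W'^j_{(-1)}]=(2d'_j-1)W'^j_{(0)},\qquad L'_1\partial W'^j=2d'_jW'^j .
\]
By \eqref{eq:F}, the terms containing some $W'^j_{(0)}$ lie in $F_{d_i-2}$. The equation $L_1W^i=0$, read in $F_{d_i-1}/F_{d_i-2}$, therefore says that
\begin{equation}\label{eq:euler}
\sum_jd'_j\psi_{ij}(P')P'_j=\partial_\eta P_i .
\end{equation}

\emph{Step 2: $\iota$ is an isomorphism of completions.} Let $\phi_i[W']$ be formed with the products $[-1]$. By \eqref{eq:two}, $W^i=\phi_i[W']+v^i$, where $v^i\in F_{e_i}\W'$ has symbol $\sum_j\psi_{ij}(P')(T-d'_j)P'_j$. Lemma~\ref{lem:lattice}(i) and \eqref{eq:euler} give
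\[
z^{e_is}v^i\equiv-(s+1)\partial_\eta P_i(b)\pmod{\eps\A'}.
\]
By \eqref{eq:expand}, the operator $z^{d'_js}W'^j[-1]$ equals $\xi'_j+z^sZ_j$, where $Z_j$ preserves $\A'$, is $\Oo$-linear, and sends $\one$ to $X'^j$. Hence
\[
z^{d_is}\phi_i[W']\equiv\phi_i(\xi')+z^s\sum_j(\partial_j\phi_i)(\xi')X'^j\pmod{z^{2s}\A'}.
\]
Both $\phi_i(\xi')$ and $\xi_i$ agree with $P_i(z^sa)$ up to terms of order greater than $s$, so their difference lies in $z^s\eps\Oo$. Altogether,
\[
X^i=z^{-s}(z^{d_is}W^i-\xi_i)\equiv\sum_jJ_{ij}X'^j-(s+1)\partial_\eta P_i(b)\pmod{\eps\A'}.
\]
Now $\tau X'^j=X'^j+(s+1)\partial_\eta P'_j$, where $\partial_\eta P'_j$ is a constant, equal to zero if $d'_j>1$. By the chain rule, $\iota(X^i)\equiv\sum_jJ_{ij}X'^j$ modulo $\eps\A'$. Thus $\iota(\A)\subseteq\A'$. Since $J$ is invertible, Lemma~\ref{lem:lattice} shows that $\iota$ is bijective modulo $\eps$. Both modules are free over $\Oo$, so $\iota$ is bijective modulo every $\eps^N$, and hence on the completions. If $\sigma=\sigma'=1$, it commutes with $\theta^{-1}\otimes1$, and we are done.

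\emph{Step 3: equivariance.} Consider the automorphisms $S=\iota\hat\sigma\iota^{-1}$ and $S'=\hat\sigma'$ of $\hat\A'$. Both have order dividing $m$, and they act in the same way on $\eps$. By \eqref{eq:phi}, $J_{ij}\ne0$ implies $c_i-e_is\equiv c'_j-e'_js$ modulo $\ZZ$. Hence $S$ and $S'$ agree modulo $\eps$ on generators, and therefore on $\hat\A'/\eps\hat\A'$.

We now use the standard averaging argument for finite groups. Suppose that $S\equiv S'$ modulo $\eps^N$, with $N\ge1$. Each $S'^jS^{-j}$ is a $\CC[[\eps]]$-linear automorphism congruent to the identity modulo $\eps^N$. Its logarithm is therefore a derivation of all the products. So
\[
\Theta=\exp\Bigl(\frac1m\sum_{j=0}^{m-1}\log(S'^jS^{-j})\Bigr)
\]
is a $\CC[[\eps]]$-linear automorphism congruent to the identity modulo $\eps^N$. Modulo $\eps^{2N}$ it equals $E=\frac1m\sum_jS'^jS^{-j}$, and $ES=S'E$. Hence $\Theta S\Theta^{-1}\equiv S'$ modulo $\eps^{2N}$. Replace $\iota$ by $\Theta\iota$ and repeat. The resulting isomorphisms converge to the required $\Phi$.
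\end{proof}

\subsection{Submodule correspondence}

\begin{theorem}\label{thm:levi}
Assume \eqref{eq:levi}.
\begin{enumerate}
\item[(i)] Every generalized Whittaker $\W(\lf)$-module $(M,w)$ of type $\gamma'$ carries a structure of generalized Whittaker $\W(\g)$-module of type $\gamma$, with the same vector $w$ and the same submodules. Every generalized Whittaker $\W(\g)$-module of type $\gamma$ arises in this way.
\item[(ii)] The universal modules correspond to each other. Thus
\[
\MM_\g(s,\gamma)\cong\MM_{[\lf,\lf]}(s,\gamma'^{\,\mathrm{ss}})\otimes H,
\]
with $H$ as in Corollary~\ref{cor:center} for $\lf$, and the submodules are the spaces $M'\otimes H$.
\item[(iii)] If $\sigma=\sigma'=1$, the structure in \textup{(i)} is obtained by adding $(s+1)(\eta,\alpha)$ to $\alpha_0$, for $\alpha$ in the center of $\lf$, and restricting to $\W(\g)\subseteq\W(\lf)$.
\end{enumerate}
\end{theorem}

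\begin{proof}
Let $(M,w)$ have type $\gamma'$. By \eqref{eq:bound}, for fixed $n$ and $y\in M$ the map $u\mapsto u_ny$ vanishes on $\eps^l\A'$ for large $l$. It therefore extends continuously to $\hat\A'[\eps^{-1}]$, and \eqref{eq:bound} persists. So does \eqref{eq:B}. Indeed, eigenvectors of $\hat\sigma'$ are limits of eigenvectors in $\K\otimes\W'$. The residue on the left is a convergent series $\sum_{j\geq l}\kappa_j\,u[j]v$ with scalar coefficients, continuous in $u$ and $v$, because each $\A'/\eps^N\A'$ is a vertex algebra. On a given vector, \eqref{eq:bound} bounds the range of summation on the right uniformly along the approximation.

For $v\in\W$, define $v_n=\Phi(v)_n$. By Proposition~\ref{prop:iso} and the preceding paragraph, these operators satisfy the axioms of a $\sigma$-twisted module. For $n\ge0$, \eqref{eq:bound} gives
\[
X^i_nw=\sum_jJ_{ij}X'^j_nw=0.
\]
Both $\K\otimes\W'$ and $\Phi(\K\otimes\W)$ are dense in $\hat\A'[\eps^{-1}]$. Hence a subspace is stable under the modes of either one exactly when it is stable under the modes of $\hat\A'[\eps^{-1}]$. The two structures thus have the same submodules, and in particular $w$ generates $M$ over $\W$.

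The same construction applies to $\Phi^{-1}$. By continuity the two constructions are mutually inverse, and they preserve homomorphisms. This proves (i), and (ii) follows from Corollary~\ref{cor:center}. For (iii), take $\Phi=\iota$.
\end{proof}

\begin{corollary}\label{cor:restriction}
Let $\lf$ be a standard Levi subalgebra, and let $M$ be an untwisted generalized Whittaker $\W(\lf)$-module whose leading term satisfies $\g^b\subseteq\lf$. Then every $\W(\g)$-submodule of $M$ is a $\W(\lf)$-submodule.
\end{corollary}

\begin{proof}
Subtract $(s+1)(\eta,\alpha)$ from the central zero modes $\alpha_0$; this does not change $b$. A lift $a$ of the resulting type satisfies $\theta a=ga$ with $g$ in the Weyl group of $\lf$. It is therefore a lift of a type for $\g$, and Theorem~\ref{thm:levi}(iii) applies.
\end{proof}

For $\g=\slf_3$ and integral order, this gives \cite[Theorem~6.1]{AY26}. For any $\g$, it applies to $M'\otimes H$, where $M'$ is a highest weight $\W([\lf,\lf])$-module and $H$ is a Heisenberg Whittaker module whose leading term has centralizer $\lf$. This $\W(\g)$-module is irreducible exactly when $M'$ is.

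\section{Irreducibility of the universal modules}

\subsection{The criterion}

Call a square matrix $G$ over $\CC[[z]]$ \emph{transversal} if $\det G\ne0$ and $zG^{-1}$ has entries in $\CC[[z]]$. By the Smith normal form, this is equivalent to $\ord\det G=\dim\ker G(0)$, and it depends only on $G$ modulo $z^2$.

\begin{lemma}\label{lem:gram}
\begin{enumerate}
\item[(i)] The matrix $G_a$ is the direct sum of the corresponding matrices for $[\g,\g]$ and $\z$, and the latter is transversal.
\item[(ii)] Under \eqref{eq:levi}, $G_a$ is transversal if and only if $G'_a$ is.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The gradients of the two sets of invariants are orthogonal. For $\z$, the matrix $(Q_{ij})$ is constant and invertible, and $0\le n_i<1$. So the entries of the inverse of the $\z$-block lie in $\CC((z))$ and have order greater than $-2$.

(ii) The chain rule gives $G_a=AG'_aA^{\mathsf T}$, with $A_{ij}=z^{n_i-n'_j}\phi_{ij}(a)$. By \eqref{eq:phi}, $A$ has entries in $\CC((z))$, and
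\[
A=\diag(z^{n_i-e_is})\;\tilde J\;\diag(z^{n'_j-e'_js})^{-1},
\]
where $\tilde J-J$ has entries of positive order. The exponents in both diagonal matrices lie in $[0,1)$, and $J$ is invertible. Hence the entries of $A$ and $A^{-1}$ have order greater than $-1$. These orders are integers, so $A\in\mathrm{GL}_r(\CC[[z]])$.
\end{proof}

\begin{theorem}\label{thm:criterion}
Let $a$ be any lift of the type $\gamma$. Then $\MM(s,\gamma)$ is irreducible if and only if $G_a$ is transversal.
\end{theorem}

\begin{proof}
We use induction on the rank of $[\g,\g]$, for all $\sigma$, $s$ and $a$ at once. Corollary~\ref{cor:center} and Lemma~\ref{lem:gram}(i) settle the abelian case, and allow us to assume that $\g\ne0$ is semisimple.

If $b\ne0$, conjugate $a$ so that $\lf=\g^b$ is standard. This does not change $G_a$. The subalgebra $\lf$ has smaller semisimple rank, so the assertion follows from Theorem~\ref{thm:levi}, Lemma~\ref{lem:gram}(ii) and induction.

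Suppose that $b=0$, and put
\[
s_1=\max_i\frac{n_i-1}{e_i},\qquad s_2=-\ord a,
\]
with $s_2=-\infty$ if $a=0$. Both numbers are less than $s$. The quadratic form on $\h$ is fixed by $\sigma$, so some $n_i$ is a positive integer. Hence $s_1\ge0$.

\emph{Case 1: $s_2>s_1$.} Then $n_i-1<e_is_2\le n_i$ for all $i$. Replacing $s$ by $s_2>0$ thus changes neither the $n_i$, nor the conditions \eqref{eq:whit}, nor $G_a$. For the order $s_2$ the leading term is nonzero, and this case has been treated.

\emph{Case 2: $s_2\le s_1$.} We show that $G_a$ is not transversal and that $\MM(s,\gamma)$ is reducible. Choose $i$ with $n_i-1=e_is_1$. Since $\ord a\ge-s_1$, we have
\[
\ord\bigl(z^{n_i}\nabla P_i(a)\bigr)\ge1,\qquad
\ord\bigl(z^{n_j}\nabla P_j(a)\bigr)\ge e_j(s-s_1)>0\quad(1\le j\le r).
\]
So the entries in row $i$ of $G_a$ have order greater than $1$, and hence are divisible by $z^2$. The identity $G_a\cdot zG_a^{-1}=z\,\mathrm{Id}$ then rules out transversality.

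By Theorem~\ref{thm:basis}, the vectors $w$ and $W^i_{n_i-1}w$ of $\MM(s,\gamma)$ are linearly independent. It is therefore enough to find a nonzero solution $w'$ of \eqref{eq:whit} that is an eigenvector of $W^i_{n_i-1}$, for then the homomorphism $w\mapsto w'$ is neither zero nor injective. If $s_1>0$, then $a$ is a lift of a type of order $s_1$, and we take for $w'$ the generator of the corresponding universal module. If $s_1=0$, then $\ord a\geq0$, so $\gamma=0$, and $n_i-1=0$. In this case we take the highest weight vector of a $\sigma$-twisted Fock module for $\Hh(\h)$.
\end{proof}

\subsection{Special cases}

In the rest of the paper $\sigma=1$.

\begin{corollary}\label{cor:regular}
If the leading term is regular, then $\MM(s,\gamma)$ is irreducible. In particular, let $\g$ be simple, with $d_r=h$, and let $\chi\ne0$. The universal module for the Gaiotto conditions $W^i_nw=\chi\delta_{i,r}\delta_{n,1}w$, $n\ge1$, is irreducible at every noncritical level.
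\end{corollary}

\begin{proof}
The first assertion is Theorem~\ref{thm:levi}(ii) with $\lf=\h$. The Gaiotto conditions are \eqref{eq:whit} for $s=1/h$, and $P_i(b)=\chi\delta_{i,r}$. Thus $b$ is conjugate to an eigenvector of a Coxeter element with eigenvalue $\ee(1/h)$. Such a vector is regular \cite{K59}.
\end{proof}

\begin{corollary}\label{cor:integral}
Let $s=p$ be an integer, so that $\xi_i(z)=\gamma^i_{d_ip}+\gamma^i_{d_ip-1}z+\cdots$. Let $D$ be the product of all roots, written as a polynomial in $P_1,\dots,P_r$.
\begin{enumerate}
\item[(i)] The module $\MM(p,\gamma)$ is irreducible if and only if
\[
\ord D(\xi_1(z),\dots,\xi_r(z))=\operatorname{rank}[\g^b,\g^b].
\]
This condition involves only the scalars $\gamma^i_{d_ip}$ and $\gamma^i_{d_ip-1}$.
\item[(ii)] Let $\g=\slf_N$, and let $f(y,z)$ be the characteristic polynomial in $y$ of an element with invariants $\xi_i(z)$. Then $\MM(p,\gamma)$ is irreducible if and only if $f$, $\partial_yf$ and $\partial_zf$ have no common zero with $z=0$.
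\end{enumerate}
\end{corollary}

\begin{proof}
(i) Take $P_i(a)=x_i$. Then $G_a=(Q_{ij}(z^pa))$ is a polynomial function of $\xi(z)$, and its determinant is a nonzero multiple of $D(\xi(z))$. For $\lf=\g^b$ we have $G_a(0)=JG'_a(0)J^{\mathsf T}$, and $\nabla P'_j(b)=0$ whenever $d'_j>1$. Hence $\dim\ker G_a(0)=\operatorname{rank}[\lf,\lf]$.

(ii) By Hensel's lemma, $f$ is a product of factors
\[
(y-y_0)^q+u_1(y-y_0)^{q-1}+\dots+u_q,\qquad u_j\in z\CC[[z]],
\]
one for each distinct root $y_0$ of $f(y,0)$. Up to a unit, $D(\xi(z))$ is the product of their discriminants, and $\operatorname{rank}[\g^b,\g^b]$ is the sum of the numbers $q-1$. Let $q\ge2$. If $u_j$ is given weight $j$, the discriminant of the factor has weight $q(q-1)$. It is thus a nonzero multiple of $u_q^{q-1}$ plus monomials with at least $q$ factors. Its order is at least $q-1$, with equality exactly when $\ord u_q=1$, that is, when $\partial_zf(y_0,0)\ne0$.
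\end{proof}

\begin{corollary}\label{cor:sl3}
Let $\g=\slf_3$, with the generators $L,W$ of \cite{AY26}.
\begin{enumerate}
\item[(i)] The universal generalized Whittaker module of order $p$ is irreducible if and only if either \eqref{eq:AY} holds, or $\ell_{2p}=\gamma_{3p}=0$ and $\gamma_{3p-1}\ne0$.
\item[(ii)] The universal Whittaker module of type $(\chi_1,\chi_2)$ is irreducible if and only if $(\chi_1,\chi_2)\ne(0,0)$.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) After rescaling $y$, we have $f\equiv y^3-(\ell_{2p}+\ell_{2p-1}z)y-(\gamma_{3p}+\gamma_{3p-1}z)$ modulo $z^2$. A multiple root $y_0$ of $f(y,0)$ exists exactly when the first entry of \eqref{eq:AY} vanishes. Then $\ell_{2p}=3y_0^2$ and $\gamma_{3p}=-2y_0^3$, and the second entry equals $-6y_0^2\,\partial_zf(y_0,0)$. This settles $y_0\neq0$. For $y_0=0$, use $\partial_zf(0,0)=-\gamma_{3p-1}$.

(ii) Here $s=\frac12$, $Q_{11}=2P_1$, $Q_{12}=3P_2$ and $Q_{22}=\frac23P_1^2$. Hence
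\[
G(z)=\begin{pmatrix}2\chi_1z&3\chi_2z\\3\chi_2z&\frac23\chi_1^2\end{pmatrix},\qquad
\det G(z)=\tfrac43\chi_1^3z-9\chi_2^2z^2 .
\]
The kernel of $G(0)$ has dimension $1$ if $\chi_1\ne0$, and dimension $2$ otherwise.
\end{proof}

\section{Universal Whittaker modules in type $A$}

Let $\g=\gl_N$ with the form $(k+N)\operatorname{tr}(uv)$, where $k\ne-N$. Let $\alpha_1,\dots,\alpha_N$ be the orthonormal basis of $\h$ obtained by rescaling the diagonal matrix units. The algebra $\W(\gl_N)$ has generators $U^1,\dots,U^N$ defined by the Miura transformation
\begin{equation}\label{eq:miura}
(y+\alpha_1)\cdots(y+\alpha_N)=\sum_{d=0}^NU^dy^{N-d},\qquad[y,u]=\nu\,\partial u,
\end{equation}
where the constant $\nu$ depends only on $k+N$; see \cite{AM17}. Their symbols are the elementary symmetric polynomials. A \emph{Whittaker vector of type} $\chi\in\CC^N$ is a vector $w\ne0$ with
\begin{equation}\label{eq:ordinary}
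U^1_0w=0,\qquad U^d_nw=\chi_d\delta_{n,1}w\quad(n\ge1,\ 1\le d\le N).
\end{equation}
The case $\chi_1=0$ describes Whittaker modules for $\W^k(\slf_N)$, tensored with the vacuum module $\Hh(\z)$. Here the generators of $\W^k(\slf_N)$ are obtained by replacing $\alpha_j$ by $\alpha_j-U^1/N$ in \eqref{eq:miura}. For $\chi=0$ and $N\ge2$, all Verma modules with $U^1_0=0$ are Whittaker modules, so the universal one is reducible.

Let $\chi\ne0$, and let $q$ be the least index with $\chi_q\ne0$. Put $\lambda_d=\chi_{q+d}/\chi_q$, with $\lambda_1=0$ if $q=N$. The first $q$ and the last $N-q$ factors of \eqref{eq:miura} define generators $A^d$ of $\W(\gl_q)$ and $C^d$ of $\W(\gl_{N-q})$. Let $\mathbb V(\lambda)$ be the Verma module for $\W(\gl_{N-q})$, which is universal for the conditions $C^d_nv=\lambda_d\delta_{n,0}v$, $n\ge0$, and has a PBW basis \cite{A07}. Let $\mathbb G$ be the universal $\W(\gl_q)$-module for the conditions
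\begin{equation}\label{eq:G}
A^1_0w=-\lambda_1w,\qquad A^d_nw=\chi_q\delta_{d,q}\delta_{n,1}w\quad(n\ge1).
\end{equation}
These are generalized Whittaker conditions of order $1/q$ with regular leading term. So $\mathbb G$ exists by Theorem~\ref{thm:basis}, and it is irreducible by \eqref{eq:intrinsic} and Corollary~\ref{cor:regular}.

\begin{theorem}\label{thm:typeA}
The restriction of $\mathbb G\otimes\mathbb V(\lambda)$ to $\W(\gl_N)$ is the universal Whittaker module of type $\chi$. Its submodules are the spaces $\mathbb G\otimes M'$, with $M'$ a submodule of $\mathbb V(\lambda)$. In particular, it is irreducible if and only if $\mathbb V(\lambda)$ is.
\end{theorem}

\begin{proof}
Let $\lf=\gl_q\oplus\gl_{N-q}$ and $s=1/q$. By \eqref{eq:miura}, $U^d_n$ is a sum of multiples of operators $A^{d'}_{n'}C^{d''}_{n-n'}$, where $A^0=C^0=\one$. The terms with $d'=q$ add up to $\sum_{n'}A^q_{n'}C^{d-q}_{n-n'}$, with $C^{d}=0$ for $d<0$. Suppose that a vector $w\neq0$ of a $\W(\lf)$-module satisfies the second condition in \eqref{eq:G}. Let $l\ge0$ be the largest integer such that $C^d_lw\ne0$ for some $d\ge0$. Then
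\begin{equation}\label{eq:key}
U^d_nw=\chi_qC^{d-q}_{n-1}w\qquad(n\ge l+1).
\end{equation}

For the generator $w$ of $\mathbb G\otimes\mathbb V(\lambda)$ we have $l=0$, so \eqref{eq:key} and $U^1=A^1+C^1$ give \eqref{eq:ordinary}. This vector is a generalized Whittaker vector of order $s$ for $\W(\lf)$. Its leading term has the form $b=(b_1,\dots,b_q,0,\dots,0)$ with all $b_j\ne0$, so $\g^b\subseteq\lf$. By Corollary~\ref{cor:restriction}, the submodules over $\W(\gl_N)$ and over $\W(\lf)$ coincide. In particular, $w$ is cyclic over $\W(\gl_N)$. Since $\mathbb G$ is irreducible of countable dimension, Schur's lemma and the density theorem show that the submodules are the spaces $\mathbb G\otimes M'$.

Now let $M$ be any module generated by a vector $w$ satisfying \eqref{eq:ordinary}. Then $w$ is a generalized Whittaker vector of order $s$ with the same leading term $b$. By \eqref{eq:intrinsic}, this remains true for normalized generators. The permutation $g$ in \eqref{eq:monodromy} rescales $b$, so it lies in $S_q\times S_{N-q}$. Thus \eqref{eq:levi} holds with $\sigma'=1$. By Theorem~\ref{thm:levi}, $M$ is the restriction of a $\W(\lf)$-module in which $w$ has order $s$ and leading term $b$.

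Applying \eqref{eq:intrinsic} to the $A^d$ gives the second condition in \eqref{eq:G}. Since $U^d_nw=0$ for $n\ge2$, formula \eqref{eq:key} forces $l=0$. For $n=1$ it then gives $C^d_0w=\lambda_dw$, and $U^1_0w=0$ gives $A^1_0w=-\lambda_1w$. The universal properties of $\mathbb G$ and $\mathbb V(\lambda)$ now provide a homomorphism $\mathbb G\otimes\mathbb V(\lambda)\to M$ taking the generator to $w$.
\end{proof}

If $q\ge N-1$, then $\mathbb V(\lambda)$ is $\CC$ or a Fock module, and the universal Whittaker module is irreducible. If $q\le N-2$ and $\chi_d=0$ for $d\ne q$, then $\lambda=0$. The vacuum module is a proper quotient of $\mathbb V(0)$, since $C^2_{-1}$ kills the vacuum, so the universal Whittaker module is reducible. Taking $q=2$ shows that the irreducibility statement of \cite[Theorem~1.1]{AY26} has no literal extension to $\slf_N$ for $N\ge4$.

\end{document}
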